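# A short proof of the structure theorem for homogeneous plane waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanounah, Mehidi and Zeghib determined the isometry groups of simply connected non-flat homogeneous plane waves. They deduced global Brinkmann coordinates, a completeness criterion and $C^2$-inextendibility. We give a short, elementary proof of all these results by constructing the coordinates first. The construction works for every simply connected plane wave with complete null leaves, which answers a question of those authors.

## 1. Introduction

Manifolds are connected, and Lorentzian signature is $(-,+,\dots,+)$. A *plane wave* is a Lorentzian manifold $(X,g)$ of dimension $n+2\ge3$ with a nonzero parallel null vector field $V$ such that
$$R(y,z)=0,\qquad \nabla_yR=0\qquad\text{for all } y,z\perp V. \tag{1}$$
We call vectors in $V^\perp$ *horizontal*, and the maximal integral manifolds of $V^\perp$ *leaves*. The first condition in (1) is equivalent to flatness of the leaves, because a skew endomorphism that kills a hyperplane is zero. *Homogeneous* means that $\operatorname{Isom}(X)$ acts transitively.

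Let $S$ be a smooth curve of symmetric $n\times n$ matrices on an open interval $I$. The *standard plane wave* $P_S$ is $I\times\mathbb R\times\mathbb R^n$ with the Brinkmann metric
$$2\,du\,dv+\langle S(u)x,x\rangle\,du^2+|dx|^2,\qquad V=\partial_v. \tag{2}$$
Its curvature is given by $R(\partial_u,\partial_i)\partial_u=\sum_jS_{ij}\partial_j$.

### The theorem

Fix $\delta\in\{0,1\}$, a skew matrix $F$ and a symmetric matrix $B$, both $n\times n$. These data define a space and a group.

If $\delta=0$, put $I=\mathbb R$ and $\tau=u$. If $\delta=1$, put $I=(-1,\infty)$ and $\tau=\log(1+u)$. The space $P=P(\delta,F,B)$ is $P_S$ with
$$S(u)=(1+\delta u)^{-2}\,e^{-\tau F}Be^{\tau F}. \tag{3}$$

Write the Heisenberg group $\mathrm{Heis}$ as $\mathbb R^n\times\mathbb R^n\times\mathbb R$, with product
$$(p,q,c)(\tilde p,\tilde q,\tilde c)=\big(p+\tilde p,\ q+\tilde q,\ c+\tilde c+\tfrac12\langle p,\tilde q\rangle-\tfrac12\langle q,\tilde p\rangle\big),$$
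and let $A^+=\{(p,0,0)\}$. Let $K$ be the identity component of the common centralizer of $F$ and $B$ in $O(n)$. The group is
$$G=(\mathbb R\times K)\ltimes\mathrm{Heis},$$
where $C\in K$ acts by $(p,q,c)\mapsto(Cp,Cq,c)$, and $t\in\mathbb R$ acts by $e^{tL}$ with
$$L=\begin{pmatrix}\delta\,\mathrm{Id}+F&B&0\\ \mathrm{Id}&F&0\\0&0&\delta\end{pmatrix}.$$

**Theorem** (Hanounah–Mehidi–Zeghib [7, Theorems 1.5, 1.9, 1.11]).

**(i)** *Let $X$ be a simply connected non-flat homogeneous plane wave. There are $\delta$, $F$ and $B\ne0$ such that $X$ is isometric to $P$ and the identity component of $\operatorname{Isom}(X)$ is $G$. This component has finite index. Moreover $X=G/(K\ltimes A^+)$, the leaves are the orbits of $K\ltimes\mathrm{Heis}$, and $G$ permutes them.*

**(ii)** *For any $\delta,F,B$, the space $G/(K\ltimes A^+)$ has a $G$-invariant Lorentzian metric. Every such metric makes it isometric to the plane wave $P$.*

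**(iii)** *$P$ is geodesically complete if and only if $\delta=0$, that is, if and only if $G$ preserves $V$.*

**(iv)** *If $B\neq0$, then $P$ has no $C^2$ isometric embedding onto a proper open subset of a Lorentzian manifold with $C^2$ metric.*

The values $\delta=0$ and $\delta=1$ are types (a) and (b) of [7].

### Previous work

Blau and O'Loughlin [4] found the metrics (3) and their Killing algebras by solving the Killing equation in coordinates; see also Globke and Leistner [6]. Dimension three is treated in [2]. Holland and Sparling [8] describe the isometries of standard plane waves, and note that the tidal curvature blows up when $\delta=1$. Their definition of a plane wave includes a global dilation flow, which already forces the standard form.

The difficulty in the theorem is global: $X$ is given only by the local conditions (1), and homogeneous Lorentzian manifolds need not be complete. To my knowledge the only proof in general dimension is that of [7], on which later work such as [1] relies. That proof finds the group first. It uses $(G,X)$-structures on the leaves, extension and integration of local Killing fields, Gromov's theory of rigid transformation groups, the Levi decomposition, and normal forms for derivations. Coordinates are then computed on the coset space. Inextendibility is proved by extending the foliation and the Killing algebra to a hypothetical boundary, using Lipschitz regularity of geodesic laminations.

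### What is new

The proof below needs none of this machinery. It reverses the order of the argument.

1. One quartic curvature invariant shows that the leaves are complete, by the argument used for homogeneous Riemannian manifolds (§2).
2. When the leaves are complete, Fermi coordinates along a null geodesic are global Brinkmann coordinates (§3). This does not use homogeneity, and it answers [7, Question 1.8].
3. The group is read off in these coordinates, with $L$ already in normal form (§4). The same quartic invariant gives inextendibility (§5).

The first two steps carry the simplification. That Brinkmann coordinates are null Fermi coordinates was observed by Blau, Frank and Weiss [3]; our contribution is the global statement. Leistner and Schliebner [9] proved a related global result for universal covers of compact pp-waves. In the third step, the Heisenberg isometries are classical, and the reduction to the stabilizer of a null geodesic is as in [8]. Curvature blow-up along geodesics is the classical test for $C^2$-inextendibility.

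Besides basic facts on geodesics and Lie groups, we use one textbook result.

**Covering criterion** [10, Chapter 7, Theorem 28]. *Let $\Phi:M\to N$ be a local isometry of connected semi-Riemannian manifolds. Suppose that every geodesic $\sigma:[0,1]\to N$ has a lift starting at any prescribed point of $\Phi^{-1}(\sigma(0))$. Then $\Phi$ is a covering map.*

## 2. The leaves are complete

Let $X$ be a simply connected plane wave. The parallel form $g(V,\cdot)$ equals $du$ for a function $u:X\to\mathbb R$, and $u$ is affine along every geodesic. Our sign convention is $R(y,z)=[\nabla_y,\nabla_z]-\nabla_{[y,z]}$.

An *adapted frame* $(U,V,e_1,\dots,e_n)$ has $U$ null, $g(U,V)=1$, and the $e_i$ orthonormal and orthogonal to $U$ and $V$. Write $e_x=\sum x_ie_i$ for $x\in\mathbb R^n$. By (1) and $R(\cdot,\cdot)V=0$, the only curvature components that can be nonzero are, up to symmetries,
$$S_{ij}=g\big(R(U,e_i)U,e_j\big).$$
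Consequently, for every tangent vector $w$,
$$R(y,w)y=du(w)\,\langle Sx,x\rangle\,V\qquad\text{if } y=vV+e_x. \tag{4}$$
Likewise the operator $R(w,\cdot)w$ kills $V$, takes values in $V^\perp$, and induces $du(w)^2S$ on $V^\perp/\mathbb RV$. Hence
$$Q(w):=\operatorname{tr}\big[(R(w,\cdot)w)^2\big]=\big(\kappa\,du(w)\big)^4,\qquad \kappa:=(\operatorname{tr}S^2)^{1/4}. \tag{5}$$
This identity shows that $\kappa$ does not depend on the frame. The function $\kappa$ vanishes exactly where $R$ does, and by (1) it is constant on each leaf.

**Lemma 1.** *If $X$ is homogeneous and non-flat, then isometries preserve $\mathbb RV$, and all horizontal geodesics are complete.*

*Proof.* Here $\kappa>0$ everywhere. Isometries preserve $Q$, so by (5) they preserve the vector field $\kappa V$ up to sign. By homogeneity, the integral curves of $\kappa V$ through all points exist for a common time in both directions. So $\kappa V$ is complete. Since $\kappa$ is constant along these curves, $V$ is complete too. This deals with the horizontal null geodesics.

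Let $\phi_r$ be the flow of $V$, which consists of isometries. If $c$ is a geodesic, then $\psi(s,r)=\phi_r(c(s))$ satisfies $\nabla_s\partial_s\psi=0$, and $\partial_r\psi=V$ is parallel. So $s\mapsto\psi(s,\lambda s)$ is a geodesic with initial velocity $c'(0)+\lambda V$. Thus adding a multiple of $V$ to the initial velocity does not change the domain of a geodesic.

At a given point, the vectors $e_x$ with $|x|=1$ form a compact set, so their geodesics exist on a common interval $(-\varepsilon,\varepsilon)$. The same then holds for all horizontal unit vectors $e_x+\lambda V$ at that point. By homogeneity the same $\varepsilon$ works at every point. Hence horizontal spacelike geodesics are complete. ∎

## 3. Global Brinkmann coordinates

The geodesic equations of $P_S$ are
$$\ddot u=0,\qquad \ddot x=\dot u^2S(u)x,\qquad \ddot v=-\tfrac12\dot u^2\langle S'(u)x,x\rangle-2\dot u\langle S(u)x,\dot x\rangle.$$
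The second is linear in $x$, and the third is solved by integration. Therefore:

> $(*)$ A geodesic of $P_S$ exists exactly as long as the affine function $u$ stays in $I$.

**Proposition 2.** *A simply connected plane wave $X$ is isometric to some $P_S$, with $V=\partial_v$, if and only if its horizontal geodesics are complete.*

*Proof.* Necessity follows from $(*)$, so assume that horizontal geodesics are complete.

An *axis* is a maximal non-horizontal null geodesic, parametrized by $u$. Every point lies on an axis. Along an axis $\gamma:I_\gamma\to X$, choose a parallel adapted frame with $U=\gamma'$, and let $S(u)$ be the curvature matrix in this frame. By our assumption, the map
$$\Phi_\gamma:P_S\to X,\qquad \Phi_\gamma(u,v,x)=\exp_{\gamma(u)}(vV+e_x) \tag{6}$$
is defined on all of $P_S=I_\gamma\times\mathbb R\times\mathbb R^n$. It preserves $u$.

*Step 1: $\Phi_\gamma$ is a local isometry.* Transport the frame in parallel along the horizontal geodesic $c(s)=\Phi_\gamma(u,sv,sx)$. Then $c'=vV+e_x$, and by (1) the curvature matrix stays equal to $S(u)$.

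We have $d\Phi_\gamma(\dot u,\dot v,\dot x)=J(1)$, where $J$ is the Jacobi field along $c$ with
$$J(0)=\dot u\,U,\qquad J'(0)=\dot v\,V+e_{\dot x}.$$
By (4), the Jacobi equation $J''=R(c',J)c'$ reads $J''=du(J)\langle Sx,x\rangle V$. Its solution is
$$J(s)=\dot u\,U+s\,(\dot v\,V+e_{\dot x})+\tfrac12s^2\,\dot u\,\langle Sx,x\rangle V.$$
So $d\Phi_\gamma(\partial_v)=V$ and
$$g(J(1),J(1))=2\dot u\dot v+\langle Sx,x\rangle\dot u^2+|\dot x|^2,$$
which is (2).

*Step 2: $u(X)=I_\gamma$.* The image $\Omega_\gamma$ of $\Phi_\gamma$ is open. It consists of the points joined to $\gamma$ by a horizontal geodesic, possibly constant.

Suppose an axis $\sigma$ meets $\Omega_\gamma$. Lift a short piece of $\sigma$ to $P_S$. By $(*)$ the lift extends to a geodesic defined on all of $I_\gamma$. Its image is a geodesic of $X$, and $\sigma$ is maximal, so $I_\sigma\supset I_\gamma$. Being joined by a horizontal geodesic is a symmetric relation, so $\gamma$ also meets $\Omega_\sigma$. Hence $I_\sigma=I_\gamma$.

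Thus all axes through a point have the same domain, and this domain is a locally constant function of the point. As $X$ is connected, it is always $I_\gamma$. In particular $u(X)=I_\gamma$.

*Step 3.* Along any geodesic segment of $X$, the function $u$ stays in $I_\gamma$. By $(*)$, the segment lifts to $P_S$ from any preimage of its initial point. So $\Phi_\gamma$ is a covering map. Since $X$ is simply connected, it is an isometry. ∎

## 4. The isometry group

### 4.1. Two families of isometries

Consider any $P_S$ with $0\in I$, and its axis $\gamma(u)=(u,0,0)$. For $c\in\mathbb R$ and a solution $\alpha:I\to\mathbb R^n$ of $\alpha''=S\alpha$, put
$$h_{\alpha,c}(u,v,x)=\big(u,\ v-c-\langle\alpha'(u),\,x+\tfrac12\alpha(u)\rangle,\ x+\alpha(u)\big).$$
Substitution in (2) shows that $h_{\alpha,c}$ is an isometry. Also
$$h_{\alpha,c}\,h_{\beta,d}=h_{\alpha+\beta,\ c+d+\frac12(\langle\alpha',\beta\rangle-\langle\alpha,\beta'\rangle)},$$
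where the Wronskian is constant because $S$ is symmetric. In the coordinates $(p,q,c)=(\alpha'(0),\alpha(0),c)$, these maps therefore form the group $\mathrm{Heis}$. Its orbits are the leaves $u=\text{const}$.

The group $\mathrm{Heis}$ acts *simply transitively on the axes*. Indeed, an axis is null, so it is determined by its data $(x'(0),x(0),v(0))$. For $h_{\alpha,c}\gamma$ these data are $(p,\,q,\,-c-\frac12\langle p,q\rangle)$.

Next let $\Sigma$ be the group of isometries of the form
$$f(u,v,x)=(au+b,\ v/a,\ Cx),\qquad a\ne0,\quad C\in O(n). \tag{7}$$
By (2), such a map is an isometry of $P_S$ exactly when
$$aI+b=I\qquad\text{and}\qquad a^2S(au+b)=C\,S(u)\,C^{-1}\ \text{ for all }u\in I. \tag{8}$$
So $\Sigma$ is a closed subgroup of $\mathrm{Aff}(\mathbb R)\times O(n)$, hence a Lie group. It preserves $\gamma$ as a set, so it meets $\mathrm{Heis}$ trivially. It normalizes $\mathrm{Heis}$, since
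$$f^{-1}h_{\alpha,c}\,f=h_{\tilde\alpha,\,ac},\qquad \tilde\alpha(u)=C^{-1}\alpha(au+b). \tag{9}$$

### 4.2. The action of $G$ on $P$

Now take $P=P(\delta,F,B)$, with arbitrary data. Put $u_t=u+t$ if $\delta=0$, and $u_t=e^t(1+u)-1$ if $\delta=1$. In both cases $\tau(u_t)=\tau(u)+t$. By (3) and (8), the group $\Sigma$ contains the flow
$$f_t(u,v,x)=(u_t,\ e^{-\delta t}v,\ e^{-tF}x). \tag{10}$$
It also contains $K$, acting on $x$ alone, and $K$ commutes with this flow.

By (9), conjugation by $C\in K$ acts on $\mathrm{Heis}$ as $(p,q,c)\mapsto(Cp,Cq,c)$. The automorphism $h\mapsto f_{-t}\,h\,f_t$ sends $\alpha$ to $e^{tF}\alpha(u_t)$ and $c$ to $e^{\delta t}c$. Its derivative at $t=0$ is
$$(\alpha,c)\mapsto\big(F\alpha+(1+\delta u)\alpha',\ \delta c\big).$$
Since $\alpha''(0)=Bq$, in coordinates this reads
$$(p,q,c)\mapsto(\delta p+Fp+Bq,\ \ p+Fq,\ \ \delta c),$$
which is the matrix $L$.

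So the maps $f_{-t}$, together with $K$ and $\mathrm{Heis}$, generate a copy of $G$ in $\operatorname{Isom}(P)$. The orbits of $K\ltimes\mathrm{Heis}$ are the leaves, and the $f_t$ permute the leaves transitively. An element of $G$ fixes the origin exactly when $t=0$, $q=0$ and $c=0$. Hence
$$P=G/(K\ltimes A^+). \tag{11}$$

### 4.3. Proof of (i)

By Lemma 1 and Proposition 2, we may identify $X$ with some $P_S$ through (6). Adding a constant to $u$, we may assume that $0\in I$.

*The full group.* By Lemma 1, isometries permute the axes, regarded as sets. Let $f$ be an isometry preserving $\gamma$. Then $f(\gamma(u))=\gamma(au+b)$ for some $a\neq0$ and $b$, so $df(U)=aU$. Since $f$ preserves $\mathbb RV$, we get $df(V)=V/a$. Therefore $df(e_x)=e_{Cx}$ with $C\in O(n)$, and $C$ is constant because the frame is parallel. Isometries commute with the exponential map, so (6) shows that $f$ has the form (7).

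As $\mathrm{Heis}$ is simply transitive on the axes, it follows that
$$\operatorname{Isom}(X)=\Sigma\ltimes\mathrm{Heis}.$$
The topologies agree, because all the parameters depend continuously on the 1-jet of the isometry at the origin.

*Finite index.* Since $X$ is homogeneous and $\mathrm{Heis}$ preserves $u$, the group $\Sigma$ is transitive on $I$. As $I$ is connected, the identity component $\Sigma^\circ$ is transitive too. Let $\Sigma_0$ be the stabilizer of $0\in I$. For its elements, (8) gives $a^2S(0)=CS(0)C^{-1}$. Since $S(0)\ne0$, taking norms yields $a=\pm1$. So $\Sigma_0$ is compact, and $\Sigma=\Sigma^\circ\Sigma_0$ has finitely many components.

*The identity component.* The identity component of $\Sigma_0$ has $a=1$ and $b=0$. By (8), its Lie algebra is
$$\mathfrak k=\{E\in\mathfrak{so}(n):[E,S(u)]=0\text{ for all }u\}.$$
This has codimension one in $\operatorname{Lie}\Sigma$. It is an ideal, being the kernel of the projection to $\mathfrak{aff}(\mathbb R)$. By (7), a complement is spanned by a vector field
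$$T=(1+\delta u)\,\partial_u-\delta v\,\partial_v-(Fx)\cdot\partial_x,\qquad \delta\in\mathbb R,\quad F\in\mathfrak{so}(n).$$
If $\delta\ne0$, replace $V$ by $\delta V$, which replaces $(u,v)$ by $(\delta u,v/\delta)$, and replace $T$ by $T/\delta$. We may thus assume $\delta\in\{0,1\}$.

Changing $T$ by an element of $\mathfrak k$, we may also assume that $F$ is orthogonal to $\mathfrak k$ for the trace form, which is definite on $\mathfrak{so}(n)$. For $E\in\mathfrak k$, the bracket $E'=[F,E]$ lies in the ideal $\mathfrak k$, and
$$\operatorname{tr}(E'E')=\operatorname{tr}\big(F\,[E,E']\big)=0.$$
So $[F,\mathfrak k]=0$.

The flow of $T$ is (10). It commutes with $\Sigma_0^\circ$ and meets it trivially, so $\Sigma^\circ=\{f_t\}\times\Sigma_0^\circ$. The interval $I$ is the orbit of $0$, namely $\mathbb R$ if $\delta=0$ and $(-1,\infty)$ if $\delta=1$. Condition (8) for $f_t$, evaluated at $u=0$, is exactly (3) with $B=S(0)\ne0$. Thus $X=P(\delta,F,B)$.

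Every element of $\mathfrak k$ commutes with $F$ and $B$. Conversely, by (3), every skew matrix commuting with both lies in $\mathfrak k$. Hence $\Sigma_0^\circ=K$, and $\operatorname{Isom}(X)^\circ$ is the group $G$ of §4.2. The remaining assertions of (i) were proved there. ∎

## 5. Uniqueness, completeness and inextendibility

**Proof of (ii).** Existence follows from (11). Let $\tilde g$ be any $G$-invariant Lorentzian metric on $P$. The element $(p,0,0)\in A^+$ acts on the tangent space at the origin by
$$(\dot u,\dot v,\dot x)\mapsto\big(\dot u,\ \dot v-\langle p,\dot x\rangle-\tfrac12|p|^2\dot u,\ \dot x+\dot u\,p\big).$$
For $w=(1,\dot v,\dot x)$, the choice $p=-\dot x$ sends $w$ to $\partial_u+\frac12g(w,w)\,\partial_v$. Hence
$$\tilde g(w,w)=\tilde g_{uu}+\tilde g_{uv}\,g(w,w)+\tfrac14\,\tilde g_{vv}\,g(w,w)^2,\qquad g(w,w)=2\dot v+|\dot x|^2.$$
The left side has degree at most two in $\dot x$, so $\tilde g_{vv}=0$. A quadratic form is determined by its values on the hyperplane $\dot u=1$. So at the origin $\tilde g=\lambda g+\mu\,du^2$ for constants $\lambda,\mu$, and the signature forces $\lambda>0$.

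Both $g$ and $d\tau$ are $G$-invariant, and $d\tau=du$ at the origin. Therefore $\tilde g=\lambda g+\mu\,d\tau^2$ everywhere. This is the pullback of $g$ by the diffeomorphism
$$(u,v,x)\mapsto\Big(u,\ \ \lambda v+\frac\mu2\int_0^u\tau'(s)^2\,ds,\ \ \sqrt\lambda\,x\Big).\qquad∎$$

**Proof of (iii).** By $(*)$, the space $P$ is complete exactly when $I=\mathbb R$, that is, when $\delta=0$. The groups $K$ and $\mathrm{Heis}$ preserve $V$, while $(f_t)_*V=e^{-\delta t}V$. ∎

**Proof of (iv).** Suppose $P$ is embedded as a proper open subset of $Y$. By the transformation law for Christoffel symbols, a $C^2$ isometry between $C^2$ metrics is $C^3$. So the embedding preserves geodesics and curvature.

The exponential map at a boundary point of $P$ covers a neighbourhood of that point. Hence some geodesic of $Y$ runs from a point of $P$ to a point outside $P$. Stopping it at its first exit, we obtain a geodesic $c:[0,1]\to Y$ with $c([0,1))\subset P$ and $c(1)\notin P$.

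By $(*)$, we must have $\delta=1$ and $1+u(c(s))=m(1-s)$ for some $m>0$. Then (3) and (5) give
$$Q(c'(s))=m^4\,\frac{\operatorname{tr}B^2}{\big(1+u(c(s))\big)^4}=\frac{\operatorname{tr}B^2}{(1-s)^4}.$$
This is unbounded as $s\to1$. But the curvature of $Y$ is continuous, so $Q(c'(s))$ is continuous on $[0,1]$. This is a contradiction. ∎

## 6. Remarks

**The choice of $F$.** Part (i) asserts that suitable data exist, and the normalization $F\perp\mathfrak k$ supplies them. Some normalization is necessary. If $n=3$ and $B=\mathrm{Id}$, the metric (3) is $SO(3)$-invariant and independent of $F$, whereas a nonzero $F$ would give only $K=SO(2)$.

**The flat case.** The statement on Brinkmann coordinates in [7, Theorem 1.9] also includes flat spaces. That case is an earlier theorem of Duncan and Ihrig [5], which [7] quotes and which we do not reprove. It says that a simply connected flat homogeneous Lorentzian manifold is Minkowski space or a half-space bounded by a null hyperplane. These are $P(0,0,0)$ and $P(1,0,0)$. It is not used in the proof of (i)–(iv).
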